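# Nondeformability of the Adjoint Variety of Type G₂, and Non-Kähler Limits of Rational Homogeneous Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth limits of a rational homogeneous space $S$ of Picard number 1, with no Kähler hypothesis on the limit. We prove that the five-dimensional adjoint variety of type $G_2$ has no smooth limit other than itself. Together with the theorems of Siu and Hwang, this settles the nondeformability problem for all such $S$ of dimension at most 5.

For arbitrary $S$, we show that a jump of complex structure produces an action of a vector group on the central fiber, whose orbits define a foliation of positive degree. Bend-and-break is not available there, so we study the leaves at infinity instead. The leaves are never curves. If they are surfaces, they contain rational curves of degree 1, and $S$ has index at least 4.

---

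Let $S$ be a rational homogeneous space of Picard number 1. Small deformations of $S$ are trivial (Bott [Bo]). A problem going back to Kodaira-Spencer [KS] asks whether the complex structure can jump in a limit, and for $S$ Hermitian symmetric the conjectured answer is no. Siu [S] proved this for $\mathbb P^n$, and Hwang [H1] for hyperquadrics.

For Kähler limits, Hwang-Mok [HM1] treated all irreducible Hermitian symmetric spaces. The other spaces were treated in [H2], [HM2] and [HM3], with one exception of index 4 discovered by Pasquier-Perrin [PP]. Without the Kähler hypothesis, I know of no published case beyond those of Siu and Hwang (cf. the recent account in [RW]). We add the first case that is not Hermitian symmetric.

**Theorem 1.** *Let $S\subset\mathbb P(\mathfrak g_2)$ be the adjoint variety of type $G_2$. Let $\pi:X\to\Delta$ be a proper holomorphic submersion onto the unit disk, with $X_t\cong S$ for $t\neq0$. Then $X_0\cong S$.*

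**Theorem 1′.** *Let $S$ be a rational homogeneous space of Picard number 1 and dimension at most 5. If one fiber of a proper holomorphic submersion onto a connected complex manifold is biholomorphic to $S$, then every fiber is.*

Theorem 1 rests on a statement about every $S$. The central fiber has Picard group $\mathbb ZL$ with $L$ big. We measure degrees of curves against $L$, and we say that a sheaf has degree $c$ if its determinant is $L^c$.

**Theorem 2.** *Let $S$ be a rational homogeneous space of Picard number 1, dimension $n$ and index $r$. Let $\pi:X\to\Delta$ be a proper holomorphic submersion with $X_t\cong S$ for $t\ne0$, and suppose $X_0\not\cong S$. Then a vector group acts on $X_0$, and its orbits define a foliation of rank $k$ and degree $c$, where*
$$2\le k\le n-1,\qquad 1\le c\le r-1 .$$
*If $k=2$, then $c=1$, $r\ge4$, and $X_0$ contains free rational curves of degree 1.*

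These results fall short of the conjecture for Hermitian symmetric spaces, which is not settled here. The obstacle is that I cannot produce rational curves of small degree on leaves of dimension 3 or more.

The Kähler proofs begin with the fact that a limit of lines stays irreducible. On a Moishezon central fiber, a line may instead break into curves of positive and negative degree. It is then unclear whether any curve of degree 1 passes through a general point.

Like Siu and Hwang, we look for curves among the orbits of limits of vector fields. We compare $X$ with $S\times\Delta$ by a bimeromorphic map, normalized by semistable reduction [Mu]. The leading term of the inverse of its differential gives the foliation. To the leaves we apply an adjunction formula of the kind used by Araujo-Druel [AD] for Fano foliations. In the borderline cases of this formula, the singularities of the foliation are of the type studied by Kupka [Ku]. The smoothness of $X_0$ then gives a local circle action, which we play against the simple connectivity of $X_0$ and its Picard group.

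In §1 we collect properties of the central fiber, and in §2 we construct the foliation. In §3 we treat the borderline singularities. In §4 we study leaves of dimension at most 2 and prove Theorem 2. In §5 we prove Theorems 1 and 1′.

**Table of Contents**

- §1 The central fiber
- §2 The foliation attached to a jump of complex structure
- §3 Leaves at infinity
- §4 Foliations of rank at most two
- §5 The adjoint variety of type $G_2$

## §1 The central fiber

**(1.1)** Write $S=G/P$ with $G$ simple and simply connected, and let $\pi:X\to\Delta$ have fibers $X_t\cong S$ for $t\ne0$. By [S] and [H1] we may assume that $S$ is neither a projective space nor a hyperquadric. In particular $n\ge4$ and $r\le n$. We freely shrink $\Delta$ and make base changes $t\mapsto t^m$, since these do not change $X_0$.

**Proposition 1.** *There is a line bundle $L$ on $X$ which restricts to $\mathcal O(1)$ on $X_t$ for $t\neq 0$ and satisfies $L^r=K_{X/\Delta}^{-1}$. The manifold $X_0$ is Moishezon and simply connected, and it has no nonzero holomorphic forms of positive degree. Its Picard group is $\mathbb ZL$, the bundle $L$ is big, and every nonzero effective divisor belongs to $|jL|$ for some $j\ge1$.*

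*Proof.* The family is differentiably trivial, so $X_0$ is simply connected and $H^2(X,\mathbb Z)=\mathbb Zh$, with $rh=c_1(K^{-1}_{X/\Delta})$. The image of $h$ in the vector space $H^2(X,\mathcal O)$ is killed by $r$, so it vanishes. This gives $L$.

By semicontinuity $L|_{X_0}$ is big and has sections. Hence $X_0$ is Moishezon and admits a Hodge decomposition. Semicontinuity then shows that its Hodge numbers are those of $S$. Line bundles on $X_0$ and on $X$ are therefore determined by their Chern classes. The last assertion holds because $L$ is nontrivial and effective. ∎

In particular, every member of $|L|$ on $X_0$ is a prime divisor, and every curve through a general point has positive degree. We treat $X_0$ as a smooth proper algebraic space.

**(1.2)** A nonconstant map $f:\mathbb P^1\to X_0$ is *free* if $f^*T_{X_0}$ is nef. We use the following facts (cf. [Ko, II.3]). Their proofs are deformation-theoretic and do not need projectivity.

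- A general member of a dominating family of rational curves is free.
- If a dominating family passes through a fixed point, then $f^*T_{X_0}$ is ample for its general member, so $-K_{X_0}\cdot f\ge n+1$.
- The space of free curves is smooth, and so is its evaluation map.
- A general deformation of a free curve avoids a given subset of codimension 2 and is transversal to a given reduced divisor.

The next lemma is the mechanism behind [HM1, Proposition 13].

**Lemma 1.** *Let $\mathcal K$ be an irreducible component of the space of free rational curves on $X_0$. A rational function which is constant on the general member of $\mathcal K$ is constant.*

*Proof.* A general member avoids the indeterminacy locus and does not lie in the polar divisor. It is therefore disjoint from the polar divisor. Since the curve has positive degree, the polar divisor is empty. ∎

## §2 The foliation attached to a jump of complex structure

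**(2.1)** Put $W=H^0(S,\mathcal O(1))$, so that $S$ lies in the projective space of lines of $W^*$. Let $V_j\subset H^0(X_0,L^j)$ be the space of sections which extend to a neighborhood of $X_0$. Then $\dim V_j=h^0(S,\mathcal O(j))$. We write $V=V_1$.

Call a subvariety $Z\subset S$ *unstable* if there is a one-parameter subgroup $\lambda$ of $G$ such that $\lim_{s\to0}\lambda(s)\hat z=0$ for every vector $\hat z\in W^*$ lying over $Z$. A point is unstable.

**Proposition 2.** *After a base change, there is a meromorphic map $\psi:X\dashrightarrow S$, biholomorphic on $X_t$ for $t\ne0$, with the following properties.*

1. *The closure $Z$ of $\psi(X_0)$ is not unstable.*
2. *The map $\psi$ is given by sections of $L$ whose common zero set $\Sigma\subset X_0$ has codimension at least 2 in $X_0$.*

*Proof.* Let $K$ be the field of germs of meromorphic functions at $0$. A basis of $\pi_*L$ embeds the generic fiber as a projective variety over $K$. Over a finite extension of $K$, this variety is projectively equivalent to $S$. After a base change we thus get an isomorphism $A:W\otimes K\to(\pi_*L)_0\otimes K$ defining a map $\psi$ to $S$.

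Regard $[A]$ as a $K$-point of $\mathbb P(\operatorname{Hom}(W,\mathbb C^{\dim W}))$, on which $G$ acts through $W$. This point is semistable, because the determinant is an invariant. We apply semistable reduction ([Mu, Lemma 5.3]): after a finite extension, a semistable $K$-point has a $G(K)$-translate whose specialization is semistable. So we may assume that $A$ is holomorphic and that $A_0:W\to V$ is nonzero and semistable.

The image of the transpose of $A_0$ is the linear span of $Z$, so $Z$ is not unstable. In particular $Z$ is not a point. Thus $A_0(W)$ has dimension at least 2. Its members have prime divisors, so they have no common divisor. ∎

We call the nonzero elements of $A_0(W)$ *coordinate sections*.

**(2.2)** Let $a\ge0$ be the least integer such that
$$\beta=t^a(d\psi)^{-1}:\psi^*T_S\longrightarrow T_{X/\Delta}$$
has no pole along $X_0$. Then $\beta$ is holomorphic on $X\setminus\Sigma$, and its restriction $\beta_0$ to $X_0\setminus\Sigma$ is nonzero. For $\xi\in\mathfrak g$, the vector field $\tilde\xi=\beta(\psi^*\xi)$ extends to $X$ by Hartogs' theorem. It lifts canonically to $K_{X/\Delta}$, and hence to $L$.

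Suppose $a=0$. Then $G$ acts on $X_0$, and $\psi|_{X_0}$ is equivariant and generically étale. So there is an open orbit which covers $S$. This orbit is isomorphic to $S$, hence compact, and $X_0\cong S$.

From now on we assume that $X_0\not\cong S$, so that $a\ge1$. Let $\mathcal N\subset T_{X_0}$ be the saturation of the image of $\beta_0$. Let $k$ be its rank and $c$ its degree.

**Proposition 3.** *The fields $\tilde\xi|_{X_0}$ generate an algebraic action of a vector group $U$, whose general orbits are the leaves of $\mathcal N$. The group $U$ preserves $V$ and fixes the coordinate sections. Moreover*
$$1\le k\le n-\dim Z,\qquad 1\le c\le r-1 .$$

*Proof.* We have $[\tilde\xi,\tilde\eta]=t^a\widetilde{[\xi,\eta]}$, so the fields commute on $X_0$. We also have $\tilde\xi(Aw)=t^aA(\xi w)$, so they kill the coordinate sections.

The eigenvalues of $\tilde\xi$ on $\pi_*L^j$ are constant multiples of $t^a$. Thus $\tilde\xi$ acts nilpotently on each $V_j$. The group $\operatorname{Aut}^0(X_0)$ is linear algebraic, since $X_0$ is Moishezon with $b_1=0$ ([F]). The semisimple part of $\tilde\xi|_{X_0}$ kills all the $V_j$. As $\dim V_j$ grows like $j^n$, some $V_j$ defines a generically finite map. Hence the semisimple part is zero.

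This gives the vector group $U$. Its orbits lie in the fibers of $\psi$, so $k\le n-\dim Z$.

The determinant of the conormal sheaf of $\mathcal N$ is a subsheaf $L^{c-r}\subset\Omega^{n-k}_{X_0}$. Since $X_0$ has no holomorphic forms and $L$ has sections, we get $c\le r-1$.

The image of $\beta_0$ is generated by global sections, so $c\ge0$. Suppose that $c=0$. The image is then trivial in codimension 1, and we obtain a nonzero map $\psi^*T_S\to\mathcal O$ on $X_0\setminus\Sigma$. This is a linear form on $\mathfrak g$ which vanishes on the isotropy algebra $\mathfrak p_z$ for every $z\in Z$. By the Killing form it corresponds to an element $e\ne0$ such that
$$Z\subset S_e:=\{z\in S: e\text{ lies in the nilradical of }\mathfrak p_z\}.$$

Let $\lambda$ be a Jacobson-Morozov one-parameter subgroup for $e$, with generator $h$. The closed set $S_e$ is $\lambda$-stable. Take $z\in S_e$ and put $z_0=\lim_{s\to0}\lambda(s)z\in S_e$. Choose a maximal torus which fixes $z_0$ and contains $\lambda$, and let $\zeta$ be the grading element of $\mathfrak p_{z_0}$ in its Lie algebra. The least $\lambda$-weight occurring in $\hat z$ is the weight of $\hat z_0$, which is a positive multiple of $(h,\zeta)$.

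Consider the convex set of real cocharacters $\mu$ with $\alpha(\mu)\ge2$ for all roots $\alpha$ occurring in $e$. It contains $h$ and $2\zeta$. The Jacobson-Morozov subgroup is optimal in the sense of Kempf ([Sl]), so $h$ is the point of least norm of this set. Hence $(h,2\zeta)\ge(h,h)>0$. This makes $Z$ unstable, contrary to Proposition 2. ∎

## §3 Leaves at infinity

**(3.1)** A *translation foliation* is a saturated $U$-invariant foliation $\mathcal G\subset\mathcal N$ whose general leaf is an orbit of a vector subgroup of $U$. The subgroup may depend on the leaf.

In this section $\mathcal G$ is a translation foliation of rank $\rho\in\{1,2\}$ and degree $d\ge1$. It is defined by a section $\theta$ of $\Lambda^\rho T_{X_0}\otimes L^{-d}$. The zero set of $\theta$, denoted $\operatorname{Sing}\mathcal G$, has codimension at least 2.

A general leaf $\Omega\cong\mathbb C^\rho$ avoids the $U$-invariant sets $\Sigma$ and $\operatorname{Sing}\mathcal G$. Let $\Phi$ be the normalization of its closure. Translations act on $\Phi$. The boundary $\Phi\setminus\Omega$ has pure codimension 1, because $\Omega$ is affine. The restriction of $\theta$ is a rational section of $K_\Phi^{-1}\otimes L^{-d}$, whose divisor $B$ is supported on the boundary. Thus
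$$-K_\Phi=dL+B .\tag{1}$$

**Lemma 2.** *Every prime boundary divisor $D$ of $\Phi$ is mapped into $\operatorname{Sing}\mathcal G$ and has coefficient at least 1 in $B$.*

*Proof.* Let $f$ be a coordinate section without zeros on $\Omega$. Then $f^d\theta|_\Omega$ is a nowhere vanishing algebraic $\rho$-vector on $\mathbb C^\rho$. So it is a wedge product of translation fields. These fields are tangent to $D$, hence $f^d\theta$ vanishes along $D$.

Suppose $D$ is not mapped into $\operatorname{Sing}\mathcal G$. Near a general point of $D$, the space $\Phi$ is then a plaque of $\mathcal G$ on which $\theta\neq0$. So $f$ vanishes on $D$. But quotients of coordinate sections are first integrals, so the divisor of $f$ is a union of plaques away from $\operatorname{Sing}\mathcal G$. It would then contain $\Omega$, a contradiction.

Now work at a general point of $D$, and let $b$ be the coefficient of $D$ in $B$. Let $I$ be the ideal of the image of $D$ in $X_0$. Choose $u\in I$ with least order $\mu$ along $D$. If $\rho=2$, choose also a local function $z$ on $X_0$ which restricts to a coordinate on $D$.

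The function $\theta(du)$, respectively $\theta(du\wedge dz)$, has order $b+\mu-1$ along $D$. It belongs to $I$, since $\theta$ vanishes on the image of $D$. Hence $b\ge1$. ∎

**(3.2)** The next proposition is where the smoothness of $X_0$ at the boundary of the leaves is decisive.

**Proposition 4.** *Let $H$ be a prime boundary divisor of $\Phi$ which depends rationally on the leaf and has coefficient 1 in $B$. Suppose that through a general point of $H$ there passes a complete curve $C\subset\Phi$ which is transversal to $H$ there and otherwise lies in $\Omega$. Then:*

1. *the image of $H$ in $X_0$ is independent of the general leaf;*
2. *if $\rho=2$, the degree $L\cdot C$ is odd.*

*Proof.* Let $M$ be a variety whose function field is the field of rational first integrals of $\mathcal G$. Let $\mathcal U\to M$ be the family of normalized leaves, which maps birationally to $X_0$. Let $\mathcal H\subset\mathcal U$ be the prime divisor swept out by $H$, and let $Y\subset\operatorname{Sing}\mathcal G$ be the closure of its image. Take a general point $p\in\mathcal H$, with image $y$.

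We shall use one observation repeatedly. A prime divisor of $X_0$ which does not dominate $M$ is disjoint from the general $\Omega$. By Proposition 1 it meets $C$. So it meets $C$ only at its point at infinity, and it contains $Y$.

*Step 1: a local circle action.* Trivialize $L$ near $y$. If $\rho=1$, put $v=\theta$. If $\rho=2$, put $v=\theta(dz,\cdot)$, where $z$ is a function near $y$ that restricts to a coordinate on $H$ at $p$. The vector field $v$ vanishes on $Y$.

Near $p$ we use coordinates on $M$, an equation $s$ of $\mathcal H$, and also $z$ if $\rho=2$. In these coordinates $v=\ell\, s\,\partial_s$, with $\ell$ a unit.

The $s$-axis maps to an arc through $y$ of some multiplicity $\mu$. Its tangent direction is an eigenvector of $dv(y)$, with eigenvalue $\mu\ell(p)$. So $\ell|_{\mathcal H}$ is locally constant on the fibers of $\mathcal H\to Y$. After dividing $v$ by a unit defined near $y$, we may assume that $\ell=1$ on $\mathcal H$.

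A vector field $(s+O(s^2))\partial_s$ in one variable is linearizable. Therefore the flow of $v$ at time $2\pi i$ is the identity near $p$, and hence near $y$. So $v$ generates a germ of circle action. Averaging gives coordinates centered at $y$ in which
$$v=\sum_i w_i x_i\,\partial_{x_i},\qquad w_i\in\mathbb Z .$$

A nonzero holomorphic function of weight $w$ has order $w$ along $\mathcal H$. It follows that all $w_i\geq 0$, that $Y$ is locally the zero set of $v$, and that $\operatorname{ord}_{\mathcal H}$ is the weighted order. The weights have greatest common divisor 1, since some rational function has order 1 along $\mathcal H$. Every first integral is $v$-invariant, so near $y$ it is a quotient of two weighted homogeneous functions of equal weight.

*Step 2: a product structure when $\rho=2$.* Let $\delta$ be the divergence of $\theta$ with respect to a local volume form. Since $\mathcal G$ is integrable, the holomorphic vector field $\delta$ is tangent to $\mathcal G$. Up to sign, $\delta(z)$ is the divergence of $\theta(dz,\cdot)$. Its value at $y$ is a nonzero multiple of $\sum w_i$, so it is nonzero.

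The flow of $\delta$ therefore identifies a neighborhood of $y$ with $T\times(\text{disk})$, where $T=\{z=z(y)\}$. Under this identification $\mathcal G$ is the pull-back of the foliation of $T$ by $v$-orbits. The flow preserves $Y$ and each local branch of the closure of a leaf.

Hence the image of $H$ near $p$ is the $\delta$-orbit of $y$. The line spanned by $\delta(y)$ is independent of the choices made, because $\theta(y)=0$. So only one of the images of $H$ passes through a general point of $Y$.

*Step 3: proof of (1).* Suppose that (1) fails. Then there is a nonconstant rational function $\varphi$ on $Y$ which is constant on the images of $H$. This is clear for $\rho=1$ and follows from Step 2 for $\rho=2$.

The pull-back of $\varphi$ to $\mathcal H$ descends to $M$, so it defines a nonconstant first integral $g$. Choose $p$ general with respect to $\varphi$, and regard $\varphi$ near $y$ as a function of the coordinates of weight 0. Then $g$ and $\varphi$ are $v$-invariant and agree on $\mathcal H$, so they coincide. Thus $g$ is holomorphic at $y$. But its polar divisor is nonempty and must contain $Y$. This proves (1).

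*Step 4: the local space of leaves.* Let $\rho=2$. By (1), $Y$ is a curve, and $T$ has coordinates $x_1,\dots,x_{n-1}$ of positive weights. Put $\mathbb P_w=\mathbb P(w_1,\dots,w_{n-1})$. Restricting first integrals to $T$ gives a finite field extension
$$\mathbb C(M)\subset\mathbb C(\mathbb P_w).\tag{2}$$

We claim that (2) is Galois. Since $\operatorname{ord}_{\mathcal H}$ is the weighted order, a general $v$-orbit in $T$ lifts to an arc in its leaf which ends on $H$. Two general orbits in the same leaf thus give two points of $H$ over $y$. Join them by a path in $H$ whose image avoids the finitely many points where $Y$ is singular or $\delta$ vanishes.

Follow the local fields $\delta$ around the resulting loop in $Y$. We obtain a germ of automorphism of $(T,y)$ which preserves the foliation by $v$-orbits and all first integrals, and which carries the first orbit to the second. It preserves the weighted order, since this is the order along a general orbit. It therefore induces an automorphism of $\mathbb P_w$ over $M$ taking the first point to the second. This proves the claim.

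The field $\mathbb C(M)$ is algebraically closed in $\mathbb C(X_0)$. So (2) pulls back to a connected normal Galois cover $X_0'\to X_0$ of the same degree. A component of its branch divisor does not dominate $M$, so it contains $y$.

Near $y$, the projection $T\times(\text{disk})\dashrightarrow\mathbb P_w$ gives a meromorphic section of the cover. The section is holomorphic, because the cover is finite and $X_0$ is normal. Thus one sheet is unramified along that component, and hence all sheets are. By purity and simple connectivity the cover is trivial. So (2) is an equality.

*Step 5: proof of (2).* Choose $i$ with $w_i$ odd, and choose $j\ne i$. By Step 4, $x_i^{w_j}/x_j^{w_i}$ is the restriction of a rational first integral. Its zero divisor has a single branch at $y$, namely $\{x_i=0\}\times(\text{disk})$.

The prime divisor $D$ containing this branch has order $w_i$ along $\mathcal H$. Hence $D\cdot C=w_i$. Since $D$ is a multiple of $L$, the degree $L\cdot C$ is odd. ∎

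## §4 Foliations of rank at most two

**(4.1)** We first determine the possible degrees.

**Proposition 5.** *Let $\mathcal G$ be a translation foliation of rank at most 2 and degree $d\ge1$. Then $\mathcal G$ has rank 2 and $d=1$. Moreover, $X_0$ has a dominating family of rational curves of degree 1 whose members through a general point form at most two irreducible families.*

*Proof.* Suppose the rank is 1. Then $\Phi=\mathbb P^1$, and formula (1) with Lemma 2 gives $d=L\cdot\Phi=\deg B=1$. By Proposition 4 all general leaves pass through one point. By (1.2) we get $r\ge n+1$, which is false.

So the rank is 2. Let $\tilde\Phi\to\Phi$ be the minimal resolution. It is a smooth projective rational surface on which the translations act. Write
$$-K_{\tilde\Phi}=dL+\tilde B,$$
where $\tilde B$ is the divisor of $\theta$.

Every exceptional curve $E$ satisfies $\tilde B\cdot E=-K_{\tilde\Phi}\cdot E\le0$. Every connected exceptional fiber meets the strict transform of $B$, by Lemma 2. Since the intersection form on the exceptional curves is negative definite, *every boundary curve of $\tilde\Phi$ has coefficient at least 1 in $\tilde B$.*

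*Case 1: $\tilde\Phi=\mathbb P^2$.* The boundary is a line $H$. For any other line $C$, the triple $(d,\ L\cdot C,\ \tilde B\cdot C)$ is one of
$$(1,1,2),\qquad(1,2,1),\qquad(2,1,1).$$
The second contradicts Proposition 4(2). In the third, Proposition 4(1) shows that curves of degree 1 through a fixed point dominate $X_0$. Then $r\ge n+1$, which is false. In the first, the lines in the leaves form the required family.

*Case 2: $\tilde\Phi$ has a ruling,* that is, a morphism to $\mathbb P^1$ whose general fiber $C$ is a smooth rational curve. We have
$$2=d\,(L\cdot C)+\tilde B\cdot C,$$
and both terms are positive. Hence $d=L\cdot C=1$. If there are at most two rulings, their fibers form the required family.

Suppose there are at least three. Each ruling is preserved by translations, so it is given on $\Omega$ by a pencil of parallel lines. Two rulings give a birational morphism $\tilde\Phi\to\mathbb P^1\times\mathbb P^1$. The third pencil has a base point at $(\infty,\infty)$, so this morphism factors through the blow-up of that point.

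Consequently $\tilde\Phi$ dominates the standard compactification $\mathbb P^2\supset\Omega$, and at least three points at infinity are blown up. Let $H\subset\tilde\Phi$ be the strict transform of the line at infinity, and let $b$ be its coefficient in $\tilde B$. The closure $C$ of a general line in $\Omega$ satisfies $L\cdot C+b=3$.

If $L\cdot C=1$, these lines form the required family. Otherwise $L\cdot C=2$ and $b=1$. By adjunction on $H$,
$$L\cdot H=2-(\tilde B-H)\cdot H\le-1 .$$
So $H$ is not contracted in $\Phi$. It depends rationally on the leaf, because it is determined by the affine structure of $\Omega$. This contradicts Proposition 4(2). ∎

**(4.2)** We now deform these curves out of the leaves.

**Proposition 6.** *If there is a translation foliation of rank 2 and positive degree, then $r\ge4$.*

*Proof.* Let $\mathcal G$ be the foliation and $M$ its space of leaves. Let $\mathcal K$ be a component of the space of free curves which contains a dominating component of the family of Proposition 5.

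We first show that the members of $\mathcal K$ through a general point form an irreducible family. Let $X_0'\to X_0$ be the normalization of $X_0$ in the function field of the universal family of $\mathcal K$. Its general fiber indexes the components of the smooth space of members through a point. The curves of Proposition 5 define a rational multisection of degree at most 2. Since $X_0'$ is irreducible, the cover has degree at most 2.

Suppose the degree is 2. The branch divisor is then nonempty, because $X_0$ is simply connected. A general member of $\mathcal K$ meets it, and does so transversally. Such a curve cannot lift to $X_0'$. But the members of $\mathcal K$ lift by construction. So the degree is 1, as claimed.

Let $f:\mathbb P^1\to X_0$ be a general member of $\mathcal K$. It avoids $\Sigma$ and $\operatorname{Sing}\mathcal G$. Since it has degree 1, the map $\psi\circ f$ is nonconstant, so $f$ is not tangent to $\mathcal G$. The nef bundle $Q=f^*(T_{X_0}/\mathcal G)$ has degree $r-1$ and receives a nonzero map from $T_{\mathbb P^1}=\mathcal O(2)$. Hence $r\ge3$.

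Suppose $r=3$. Then $T_{\mathbb P^1}$ is a subbundle of $Q$ with trivial quotient. A first-order deformation of $f$ which fixes a point has zero image in this quotient. So the image of the curve in $M$ does not move when $f$ varies with one point fixed.

By the irreducibility just proved, this image curve depends only on a general point of $f(\mathbb P^1)$. It therefore defines a rational map from $X_0$ to a Chow variety, constant on the general member of $\mathcal K$. By Lemma 1 the map is constant. This is absurd, since $\dim M=n-2\ge2$. ∎

Theorem 2 follows from Propositions 3, 5 and 6, since $\mathcal N$ is itself a translation foliation.

## §5 The adjoint variety of type G₂

**(5.1)** Let $S\subset\mathbb P(\mathfrak g_2)$ be the adjoint variety. Then $n=5$, $r=3$ and $\dim V=14$. We use the following standard description (cf. [LM]).

The variety $S$ parametrizes special 2-planes in the seven-dimensional representation. Let $\mathcal E$ be the dual of the tautological bundle. Then $\det\mathcal E=\mathcal O(1)$, and the contact structure gives an exact sequence
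$$0\to \operatorname{Sym}^3\mathcal E\otimes\mathcal O(-1)\to T_S\to\mathcal O(1)\to0 .\tag{3}$$

The special planes containing a given nonzero vector form either the empty set or a line of $S$. The group $G_2$ is transitive on the lines of $S$. One of these lines is spanned by two positive root vectors, so every line is unstable.

Assume that $X_0\not\cong S$.

**Proposition 7.** *The foliation $\mathcal N$ has rank 3 and degree 2.*

*Proof.* Theorem 2 gives $k\ge3$ and $c\le2$.

Hyperplane sections of $Z$ pull back to prime divisors. If $Z$ were a curve, it would therefore be a line, which is unstable. So $\dim Z\ge2$, and Proposition 3 gives $k=3$.

The bundle $E=\psi^*\mathcal E$ on $X_0\setminus\Sigma$ has rank 2 and degree 1, and it is globally generated. A rank-one quotient of degree at most 0 would be trivial in codimension 1. All planes of $Z$ would then contain a fixed vector, and $Z$ would lie in a line. Hence $E$ is stable.

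On a smooth projective model of $X_0$, our degree is nonnegative on effective divisors, so it is given by a movable curve class. Tensor products of sheaves that are semistable with respect to a movable class are semistable modulo torsion ([GKP, §4]). Thus $\operatorname{Sym}^3E\otimes L^{-1}$ is semistable of slope $1/2$.

By (3), every torsion-free quotient of $\psi^*T_S|_{X_0}$ has slope at least $1/2$. Hence $c\ge3/2$, and so $c=2$. ∎

**(5.2)** *Proof of Theorem 1.* We distinguish two cases, according to the action of $U$ on $V$.

*Case 1: the action is nontrivial.* Since $U$ is unipotent, there is a non-invariant $s\in V$ all of whose derivatives $\tilde\xi s$ are invariant. For a coordinate section $f$, the function $s/f$ is then affine-linear and nonconstant on a general orbit. Consider the homomorphism
$$\mathcal N\longrightarrow L,\qquad \eta\longmapsto f\cdot\eta(s/f).$$

It is independent of $f$, because quotients of coordinate sections are first integrals. So it is regular off $\Sigma$, and it is nonzero. Its kernel is a translation foliation of rank 2 and degree at least $2-1=1$. Since $r=3$, this contradicts Proposition 6.

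*Case 2: the action is trivial.* Let $R$ be a smooth projective surface whose function field is $\mathbb C(X_0)^U$. We choose $R$ so that $V$ defines a base-point-free subsystem of a complete linear system $|\Gamma|$ on $R$. The map $X_0\dashrightarrow R$ is defined in codimension 1. The pull-back of $\Gamma$ is $L$, since $V$ has no fixed divisor. As $X_0$ has no holomorphic forms, $q(R)=p_g(R)=0$.

The system $V$ is not composed with a pencil, since it has dimension 14 and its members on $X_0$ are prime. So a general $\Gamma$ is a smooth irreducible curve. Let $g$ be its genus, and put $m=\Gamma^2$. Restricting $V$ to $\Gamma$ shows that $m\ge12$.

A section of $K_R+\Gamma$ pulls back to an $L$-valued 2-form annihilating $\mathcal N$. Such a form is a section of $L^{c-r}\otimes L=\mathcal O$. Therefore
$$g=h^0(R,K_R+\Gamma)\le1 .$$
Restriction to $\Gamma$ now gives
$$h^0(R,\Gamma)=m+2-g,\qquad h^0(R,2\Gamma)\le 3m+3-2g .$$

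The cone of elements of rank at most 4 in $\operatorname{Sym}^2H^0(R,\Gamma)$ has dimension
$$4(m+2-g)-6=4m+2-4g>3m+3-2g .$$
So this cone contains a nonzero element $s_1s_2-s_3s_4$ which maps to zero in $H^0(R,2\Gamma)$.

On $X_0$ we obtain an identity $s_1s_2=s_3s_4$ between sections of $L$. None of the $s_i$ is zero, since otherwise both products would vanish in the symmetric square. Their divisors are prime. Hence $\{s_1,s_2\}=\{s_3,s_4\}$ up to scalars, and $s_1s_2-s_3s_4$ is zero in the symmetric square. This contradiction proves Theorem 1. ∎

**(5.3)** *Proof of Theorem 1′.* The spaces in question are the projective spaces, the hyperquadrics $Q^3$, $Q^4$, $Q^5$, and the adjoint variety of type $G_2$.

The locus in the base where the fiber has $H^1(T)\neq0$ is an analytic subset. It is a proper subset by Bott's theorem [Bo]. Over its connected complement the family is locally trivial, so the fibers there are isomorphic to $S$. Every remaining point is the center of a disk which meets this locus only at its center. We conclude by [S], [H1] and Theorem 1. ∎

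## References

[AD] Araujo, C. and Druel, S. On Fano foliations. Adv. Math. **238** (2013), 70–118.

[Bo] Bott, R. Homogeneous vector bundles. Ann. of Math. **66** (1957), 203–248.

[F] Fujiki, A. On automorphism groups of compact Kähler manifolds. Invent. Math. **44** (1978), 225–258.

[GKP] Greb, D., Kebekus, S. and Peternell, T. Movable curves and semistable sheaves. Int. Math. Res. Not. (2016), 536–570.

[H1] Hwang, J.-M. Nondeformability of the complex hyperquadric. Invent. Math. **120** (1995), 317–338.

[H2] Hwang, J.-M. Rigidity of homogeneous contact manifolds under Fano deformation. J. reine angew. Math. **486** (1997), 153–163.

[HM1] Hwang, J.-M. and Mok, N. Rigidity of irreducible Hermitian symmetric spaces of the compact type under Kähler deformation. Invent. Math. **131** (1998), 393–418; arXiv:math/9604227.

[HM2] Hwang, J.-M. and Mok, N. Deformation rigidity of the rational homogeneous space associated to a long simple root. Ann. Sci. École Norm. Sup. **35** (2002), 173–184.

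[HM3] Hwang, J.-M. and Mok, N. Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under Kähler deformation. Invent. Math. **160** (2005), 591–645.

[KS] Kodaira, K. and Spencer, D. On deformations of complex analytic structures II. Ann. of Math. **67** (1958), 403–466.

[Ko] Kollár, J. *Rational Curves on Algebraic Varieties*. Springer, 1996.

[Ku] Kupka, I. The singularities of integrable structurally stable Pfaffian forms. Proc. Nat. Acad. Sci. USA **52** (1964), 1431–1432.

[LM] Landsberg, J. M. and Manivel, L. On the projective geometry of rational homogeneous varieties. Comment. Math. Helv. **78** (2003), 65–100.

[Mu] Mumford, D. Stability of projective varieties. Enseign. Math. **23** (1977), 39–110.

[PP] Pasquier, B. and Perrin, N. Local rigidity of quasi-regular varieties. Math. Z. **265** (2010), 589–600.

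[RW] Rao, S. and Wang, K. On biholomorphic and bimeromorphic rigidities of compact complex manifolds. arXiv:2612.32235.

[S] Siu, Y.-T. Nondeformability of the complex projective space. J. reine angew. Math. **399** (1989), 208–219; Errata **431** (1992), 65–74.

[Sl] Slodowy, P. Die Theorie der optimalen Einparameteruntergruppen für instabile Vektoren. In *Algebraische Transformationsgruppen und Invariantentheorie*, DMV Seminar **13**, Birkhäuser, 1989, 115–131.
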